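\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Jiang--Ni estimates]{A short proof of the Jiang--Ni estimates for an activator-inhibitor system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of the Gierer--Meinhardt system
\[
d_1\Delta u-u+\frac{u^p}{v^q}+\sigma=0,\qquad d_2\Delta v-v+\frac{u^r}{v^s}=0
\]
under Neumann boundary conditions. Jiang and Ni proved that, for small $d_2/d_1$, every solution lies below the constant solution if $q<s+1$, and above it if $r<s+1$. We give a one-page proof which treats all $\sigma\ge0$ together. It rests on the observation that $u^r/v^{s+1}-1$ has a known sign at a global extremum of $u/v^\lambda$. The argument also recovers the explicit constants of Jiang and Ni, and extends their nonexistence result to $p-1\le r<s+1$.
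\end{abstract}
\maketitle

\section{Introduction}

Turing \cite{T} showed that two reacting substances with unequal diffusion rates can form spatial patterns, and the activator-inhibitor model of Gierer and Meinhardt \cite{GM} is a basic example of this mechanism. Its steady states solve
\begin{equation}\label{GM}
\begin{cases}
d_1\Delta u-u+\dfrac{u^p}{v^q}+\sigma=0&\text{in }\Omega,\\[6pt]
d_2\Delta v-v+\dfrac{u^r}{v^s}=0&\text{in }\Omega,\\[4pt]
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$, $n\ge1$, is a bounded smooth domain with outer normal $\nu$, and $d_1,d_2>0$ and $\sigma\ge0$ are constants. The exponents are nonnegative, and our standing assumption on them is
\begin{equation}\label{pqrs}
0<\frac{p-1}{r}<\frac{q}{s+1}.
\end{equation}
Thus $D=qr-(p-1)(s+1)$ is positive. A \emph{solution} will always be a pair $u,v\in C^2(\overline\Omega)$ which is positive on $\overline\Omega$. There is exactly one constant solution $(u^*,v^*)$, given by
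\begin{equation}\label{const}
(u^*)^{-D/(s+1)}+\frac{\sigma}{u^*}=1,\qquad v^*=(u^*)^{r/(s+1)},
\end{equation}
because the left side of the first equation decreases strictly from $\infty$ to $0$.

\emph{A priori} estimates for \eqref{GM} were obtained by Takagi \cite{Ta} in one dimension, and by Ni and Takagi \cite{NT} and del Pino \cite{dP} in higher dimensions. The resulting nonexistence theorems for patterns require a large diffusion rate. Jiang and Ni \cite{JN} (see also \cite{JN2}) found that a condition on the ratio $d_2/d_1$ suffices, whatever the domain. Our purpose is to give a short proof of their main result, \cite[Theorem 1.1]{JN}.

\begin{theorem}[Jiang--Ni]\label{main}
Let $\sigma\ge0$. There are positive constants $k_1,k_2$, depending only on $p,q,r,s,\sigma$, such that every solution of \eqref{GM} has the following properties.
\begin{enumerate}
\item[(i)] If $q<s+1$ and $d_2/d_1\le k_1$, then $u\le u^*$ and $v\le v^*$.
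\item[(ii)] If $r<s+1$ and $d_2/d_1\le k_2$, then $u\ge u^*$ and $v\ge v^*$.
\item[(iii)] If $\max\{q,r\}<s+1$ and $d_2/d_1\le\min\{k_1,k_2\}$, then $(u,v)\equiv(u^*,v^*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (i) and (ii) respectively, our proof gives
\[
k_1=\min\Big\{1,\ \frac{s+1-q}{r-p+1},\ \frac{s+1}{r+1}\Big\},\qquad
k_2=\min\Big\{1,\ \frac{s+1-r}{q-p+1},\ s+1-r\Big\},
\]
which do not depend on $\sigma$. Changing one inequality in each part gives constants at least as large as those computed in \cite{JN}; see Proposition \ref{constants}.
\end{remark}

The only earlier proof we know is the original one, and we take from it the idea of applying the maximum principle to $w=u/v^\lambda$. At an extremum of $w$ this gives one inequality between two unknown numbers, $w$ and $t=u^r/v^{s+1}$. In \cite{JN}, $t$ is treated as an arbitrary positive number and is eliminated by weighted Young inequalities, with an additional splitting parameter when $\sigma>0$. To make the resulting bound equal to $u^*$, the parameters have to be tuned exactly. In particular $\lambda$ must solve an equation $f_\sigma(\lambda)=d_2/d_1$, so the range of an auxiliary function $f_\sigma$ has to be studied, and the endpoint values of $\lambda$ need limiting arguments. This is done in four separate cases \cite[Theorems 3.4, 3.7, 3.11, 3.12]{JN}.

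The new point here is that $t$ need not be eliminated, because \emph{$t\ge1$ at a global maximum of $w$, and $t\le1$ at a global minimum}. Once this is known, decreasing $d_2/d_1$ only strengthens the inequality. One fixed $\lambda$ then serves for all small ratios and all $\sigma$, and each of (i) and (ii) becomes a one-line comparison of powers of $t$.

The same observation allows us to weaken the hypothesis of (iii). Note that $q<s+1$ implies $p-1<r$, by \eqref{pqrs}.

\begin{theorem}\label{non}
Let $\sigma\ge0$ and $p-1\le r<s+1$, and let $k_2$ be any constant for which Theorem \ref{main}(ii) holds. If $d_2/d_1\le k_2$ and $d_2/d_1<r/(p-1)$, then $(u^*,v^*)$ is the only solution of \eqref{GM}.
\end{theorem}

Section \ref{S2} contains a normalization and a fact from calculus. Theorem \ref{main} is proved in Section \ref{S3}. The last two sections are not needed for that proof. In Section \ref{S4} we recover the constants of \cite{JN} and its estimates for larger $d_2/d_1$, and in Section \ref{S5} we prove Theorem \ref{non}.

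\section{Preliminaries}\label{S2}

Put $\theta=1-\sigma/u^*$. By \eqref{const}, $\theta=(u^*)^{p-1}(v^*)^{-q}\in(0,1]$. \emph{From now on we write $u,v$ for $u/u^*$, $v/v^*$}, so that the constant solution is $(1,1)$. The equations become
\begin{equation}\label{sys}
-d_1\frac{\Delta u}{u}=F-1,\qquad -d_2\frac{\Delta v}{v}=t-1,
\end{equation}
where
\[
F=\theta\,\frac{u^{p-1}}{v^q}+\frac{1-\theta}{u},\qquad t=\frac{u^r}{v^{s+1}}.
\]

We use the maximum principle in the following standard form (compare \cite{LN}).

\begin{lemma}\label{calc}
Suppose that $h\in C^2(\overline\Omega)$ and $\partial_\nu h=0$ on $\partial\Omega$. At a maximum point $x\in\overline\Omega$ of $h$ we have $\nabla h=0$ and $\Delta h\le0$. At a minimum point, $\nabla h=0$ and $\Delta h\ge0$.
\end{lemma}

\begin{proof}
It suffices to consider a maximum at $x\in\partial\Omega$. The tangential and normal derivatives vanish there, so $\nabla h(x)=0$. Taylor's formula gives $D^2h(x)(\xi,\xi)\le0$ whenever $\xi\cdot\nu<0$. By evenness and continuity in $\xi$, this holds for all $\xi$.
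\end{proof}

\section{Maximum Principle}\label{S3}

For $0<\lambda<(s+1)/r$, set
\[
w=\frac{u}{v^\lambda},\qquad m=s+1-\lambda r>0,\qquad \mu=\frac{\lambda d_1}{d_2}.
\]
Then $t=w^r/v^m$. Substituting $u=wv^\lambda$ and $v=(w^r/t)^{1/m}$ in $F$, we get
\begin{equation}\label{F}
F=\theta\,t^a w^{-D/m}+(1-\theta)\,t^b w^{-(s+1)/m},
\end{equation}
where
\[
a=\frac{q-\lambda(p-1)}{m},\qquad b=\frac{\lambda}{m}.
\]
By \eqref{pqrs}, $a$ and $b$ are positive and both exponents of $w$ are negative.

\begin{lemma}\label{key}
If $\lambda\le1$ and $w$ attains its maximum $M$ over $\overline\Omega$ at $x$, then
\begin{gather}
u\le M^{(s+1)/m}\quad\text{and}\quad v\le M^{r/m}\qquad\text{in }\overline\Omega,\label{glob}\\
t\ge1\quad\text{and}\quad 1+\mu(t-1)\le F\qquad\text{at }x.\label{pt}
\end{gather}
If $\lambda\ge1$ and $w$ attains its minimum $M$ over $\overline\Omega$ at $x$, then all four inequalities are reversed.
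\end{lemma}

\begin{proof}
Let $y$ be a maximum point of $v$. Lemma \ref{calc} and \eqref{sys} give $t(y)\ge1$, so
\[
v^m\le v(y)^m\le w(y)^r\le M^r\qquad\text{in }\overline\Omega.
\]
Since $u=wv^\lambda$, this proves \eqref{glob}. Evaluated at $x$, it says that $t(x)\ge1$.

Next apply Lemma \ref{calc} to $\log w$. At $x$ we have $\nabla u/u=\lambda\nabla v/v$, and hence, by \eqref{sys},
\[
0\ge d_1\Delta\log w=1-F+\mu(t-1)+d_1\lambda(1-\lambda)\frac{|\nabla v|^2}{v^2}.
\]
The last term is nonnegative, which proves \eqref{pt}. For the second assertion, let $y$ be a minimum point of $v$ and reverse each inequality; now $\lambda(1-\lambda)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i). As $\lambda\to0$ we have $a\to q/(s+1)<1$ and $b\to0$. Fix $\lambda\le1$ so small that $m>0$ and $a,b\le1$, and put $k_1=\lambda$. Then $d_2/d_1\le k_1$ means $\mu\ge1$. If $M=\max w>1$, then at a maximum point of $w$, where $t\ge1$, Lemma \ref{key} and \eqref{F} give
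\[
t\le1+\mu(t-1)\le F<\theta t^a+(1-\theta)t^b\le t,
\]
which is absurd. So $M\le1$, and $u,v\le1$ by \eqref{glob}.

(ii). Since $r<s+1$, we may take $\lambda=1$. Put $N=\max\{1,a,b\}$ and $k_2=1/N$. Then $d_2/d_1\le k_2$ means $\mu\ge N$. If $M=\min w<1$, then at a minimum point of $w$, where $t\le1$, we get in the same way
\[
1+N(t-1)\ge1+\mu(t-1)\ge F>\theta t^a+(1-\theta)t^b\ge t^N.
\]
This contradicts Bernoulli's inequality $t^N\ge1+N(t-1)$. So $M\ge1$, and $u,v\ge1$ by the reversed form of \eqref{glob}.

(iii). Combine (i) and (ii).
\end{proof}

\begin{remark}
Three of the four inequalities in Lemma \ref{key} appear, in other notation, in \cite[Lemmas 3.1--3.3]{JN}. The sign of $t(x)-1$ is the one that is not used there.
\end{remark}

\section{Explicit constants and further estimates}\label{S4}

We keep the notation of Section \ref{S3}. Bounding $t^a$ and $t^b$ separately improves the constants.

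\begin{proposition}\label{constants}
Let $0<\lambda<(s+1)/r$.
\begin{enumerate}
\item[(i)] If $\lambda\le1$, $a\le1$, and either $b\le1$ or $\sigma=0$, then Theorem \ref{main}(i) holds with
\[
k_1=\frac{\lambda}{\theta a+(1-\theta)b}.
\]
\item[(ii)] If $\lambda\ge1$, then Theorem \ref{main}(ii) holds with
\[
k_2=\frac{\lambda}{\theta\max\{a,1\}+(1-\theta)\max\{b,1\}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The condition $d_2/d_1\le k_i$ means $\mu\ge\lambda/k_i$. In (i), use $t^c\le1+c(t-1)$ for $0<c\le1$, and recall that $\theta=1$ if $\sigma=0$. If $\max w>1$, then at a maximum point
\[
F<1+\frac{\lambda}{k_1}(t-1)\le1+\mu(t-1).
\]
In (ii), use $t^c\ge1+\max\{c,1\}(t-1)$ for $c>0$ and $0<t\le1$. If $\min w<1$, then at a minimum point
\[
F>1+\frac{\lambda}{k_2}(t-1)\ge1+\mu(t-1).
\]
Each of these contradicts Lemma \ref{key}, and we conclude as before.
\end{proof}

\begin{remark}\label{example}
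The function $f_\sigma$ of \cite{JN} is $\lambda/(\theta a+(1-\theta)b)$. The upper bounds are proved there for $d_2/d_1=f_\sigma(\lambda)$ with $\lambda,a,b\le1$, and the lower bounds for $d_2/d_1=f_\sigma(\lambda)$ with $\lambda,a,b\ge1$. In both cases the condition on $b$ is omitted when $\sigma=0$. All these ratios are covered by Proposition \ref{constants}. For instance, if $\sigma=0$ and $(p,q,r,s)=(2,4,2,4)$, the choices $\lambda=1$ and $\lambda=4-\sqrt6$ give the values $k_1=1$ and $k_2=11-4\sqrt6$ of \cite[Remark 1.2]{JN}.
\end{remark}

Lemma \ref{key} also yields the estimates of \cite[Theorem 1.3]{JN}, in which $d_2/d_1$ need not be small.

\begin{proposition}[Jiang--Ni]
Write $\varepsilon=d_2/d_1$.
\begin{enumerate}
\item[(i)] Suppose that $q<s+1$, or that $\sigma>0$ and $p-1<r$. Then
\[
u\le C(1+\varepsilon^{\gamma}),\qquad v\le C(1+\varepsilon^{\gamma r/(s+1)}),
\]
where $C,\gamma>0$ depend only on $p,q,r,s,\sigma$.
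\item[(ii)] Suppose that $\sigma=0$ and $\max\{1,\varepsilon\}<(s+1)/r$. Then $u\ge c$ and $v\ge c^{r/(s+1)}$, where $c>0$ depends only on $p,q,r,s,\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). First let $q<s+1$. Choose $\lambda$ as in the proof of Theorem \ref{main}(i), and put $\kappa=\min\{D,s+1\}/m$. If $M=\max w>1$, then at a maximum point
\begin{equation}\label{large}
\min\{1,\mu\}\,t\le1+\mu(t-1)\le F\le tM^{-\kappa}.
\end{equation}
So in any case $M^\kappa\le\max\{1,\varepsilon/\lambda\}$, and \eqref{glob} gives the claim.

Now let $q\ge s+1$, $\sigma>0$ and $p-1<r$. Evaluating \eqref{sys} at minimum points of $u$ and $v$ gives $u\ge1-\theta>0$ and $v\ge(1-\theta)^{r/(s+1)}$. Choose $q'$ with $(p-1)/r<q'/(s+1)<1$. Then $F\le CF'$, where $F'$ is $F$ with $v^q$ replaced by $v^{q'}$ and $\theta$ unchanged. The identity \eqref{F} is algebraic, so it holds for $F'$ with $a$ and $D$ computed from $q'$. If $\lambda$ and $\kappa$ are chosen accordingly, \eqref{large} holds with right side $CtM^{-\kappa}$, and the claim follows again.

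(ii). Choose $\lambda$ with $\max\{1,\varepsilon\}<\lambda<(s+1)/r$, so that $\mu>1$, and let $M=\min w$. At a minimum point,
\[
0<t^aM^{-D/m}=F\le1+\mu(t-1)\le1.
\]
Hence $t>1-1/\mu$ and $M^{D/m}\ge t^a$. By the reversed form of \eqref{glob} we may take $c=(1-1/\mu)^{a(s+1)/D}$.
\end{proof}

\section{Nonexistence of nontrivial solutions}\label{S5}

When the lower bounds are available, they can replace the assumption $q<s+1$.

\begin{proof}[Proof of Theorem \ref{non}]
By Theorem \ref{main}(ii), $u,v\ge1$. Put $\rho=(p-1)/r\in(0,1]$. Then $u^{p-1}/v^q=t^\rho v^{-D/r}\le t^\rho$ and $1/u\le1$. Apply Lemma \ref{key} with $\lambda=1$, so that $\mu=d_1/d_2>\rho$. At a point where $w=u/v$ attains its maximum $M$, we have $t\ge1$ and
\[
1+\mu(t-1)\le F\le t^\rho\le1+\rho(t-1).
\]
This forces $t=1$ and $F=1$ at that point. Now \eqref{F} gives $M=1$, and \eqref{glob} gives $u,v\le1$.
\end{proof}

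\begin{remark}
In the example of Remark \ref{example} we have $r/(p-1)=2$. Theorem \ref{non} therefore excludes nonconstant solutions for $d_2/d_1\le11-4\sqrt6\approx1.202$, whereas the range obtained in \cite{JN} is $d_2/d_1\le1$. The theorem also applies to exponents with $q\ge s+1$, such as $(p,q,r,s)=(2,4,2,2)$.
\end{remark}

\end{document}
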